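\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rk}[defi]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title[Ancient area preserving curvature flows]
{Classification of convex ancient solutions \\ for area preserving curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed convex plane curves that move by a power $\kappa^\alpha$, $\alpha>0$, of the curvature and by a nonlocal term which keeps the enclosed area constant.
We determine all ancient solutions.
Besides the stationary circles, there is none if $\alpha<1/3$ or $\alpha>1$, and there is exactly one, up to rigid motions, scaling and time translations, if $1/3\le\alpha\le1$.
In particular, the circle and the eternal solution of Ye and Wang are the only closed convex ancient solutions of Gage's area-preserving curvature flow.
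\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

This paper is devoted to the classification of closed convex curves whose motion by an area-preserving curvature flow has an infinite past.
We first fix the setting.
Let $\alpha>0$, and let $X:\mathbb{S}^1\times I\to\mathbb{R}^2$ parametrize a smooth family of embedded closed curves $\gamma(t)$ with positive curvature $\kappa$.
We write $s$ for the arc-length, $\mathcal{N}$ for the outward unit normal, $L(t)$ for the length and $K(t)$ for the enclosed convex body.
We call $\gamma(t)$ a \emph{solution} if
\begin{equation}\label{flow}
\left\langle\frac{\partial X}{\partial t},\mathcal{N}\right\rangle=\lambda(t)-\kappa^\alpha,\qquad
\lambda(t):=\frac{1}{L(t)}\int_{\gamma(t)}\kappa^\alpha\,ds.
\end{equation}
The area $A$ of $K(t)$ is then constant.
The equation is invariant under rigid motions, time translations and the scaling $\gamma(t)\mapsto\mu\gamma(\mu^{-1-\alpha}t)$.
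A solution is \emph{ancient} if the time interval $I$ is unbounded below, and \emph{noncircular} if it is not a stationary circle.
For $\alpha=1$, the strong maximum principle shows that a closed convex ancient flow has $\kappa>0$ automatically.

Let us explain what is known about this problem.
The case $\alpha=1$, in which $\lambda=2\pi/L$, is the area-preserving curvature flow of Gage \cite{G2}.
The forward behavior was settled by Gage for $\alpha=1$ and by Tsai and Wang \cite{TW} for every $\alpha>0$: each smooth embedded closed curve with $\kappa>0$ generates a unique solution on $[0,\infty)$, and this solution converges smoothly to a circle.
We therefore regard ancient solutions as defined for all $t\in\mathbb{R}$.

For the curve-shortening flow, the backward behavior is understood as well.
Daskalopoulos, Hamilton and \v{S}e\v{s}um \cite{DHS} proved that a closed convex ancient solution is a shrinking circle or an Angenent oval.
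The corresponding problem for Gage's flow was taken up by Ye and Wang \cite{YW}, who obtained the following results for $\alpha=1$.
\begin{itemize}
\item A subsequence of flows starting from thinner and thinner ellipses converges to a noncircular ancient solution with two axes of symmetry.
\item Every noncircular ancient solution satisfies $L(t)\ge ce^{\pi|t|/A}$ for $t\le0$, with some $c>0$.
\end{itemize}
These results leave the classification open.
As noted in \cite[Remark 5.2]{YW}, the construction does not show that different sequences of thin curves lead to the same limit.
For $\alpha\neq1$, we know of no earlier work on ancient solutions of \eqref{flow}.

We solve the classification problem for every $\alpha>0$.
Our first result identifies the powers for which a noncircular solution occurs.

\begin{thm}\label{thm:main1}
The flow \eqref{flow} has a noncircular ancient solution if and only if $1/3\le\alpha\le1$.
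\end{thm}

Our main result is the uniqueness of this solution.
It requires no symmetry, curvature bound or growth condition.
We write $a\asymp b$ if $a/b$ stays between two positive constants.

\begin{thm}\label{thm:main2}
Let $1/3\le\alpha\le1$.
Any two noncircular ancient solutions of \eqref{flow} that enclose the same area coincide after a rigid motion and a time translation.
Such a solution is symmetric with respect to two fixed orthogonal lines.
As $t\to-\infty$, it satisfies $\log L(t)\asymp|t|$ if $\alpha=1/3$, and
\[
L(t)\asymp
\begin{cases}
|t|^{1/(3\alpha-1)} & \text{if } 1/3<\alpha<1/2,\\
t^2\log|t| & \text{if } \alpha=1/2,\\
|t|^{1/(1-\alpha)} & \text{if } 1/2<\alpha<1.
\end{cases}
\]
If $\alpha=1$, then $e^{-2\pi|t|/A}L(t)$ converges to a positive constant.
\end{thm}

It follows that the last stage of the motion of a very thin convex curve does not depend on its initial shape.

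\begin{cor}\label{cor:thin}
Let $1/3\le\alpha\le1$ and $L_*>2\sqrt{\pi}$.
Let $\gamma_j$ be solutions on $[-T_j,\infty)$ which enclose area one and whose lengths satisfy $L_j(0)=L_*$ and $L_j(-T_j)\to\infty$.
Then $T_j\to\infty$ and, after rigid motions, the whole sequence converges, smoothly on compact time intervals, to the noncircular ancient solution with area one and $L(0)=L_*$.
\end{cor}

We next compare our problem with related ones.
Bourni, Langford and Tinaglia \cite{BLT} extended the theorem of \cite{DHS} to noncompact curves.
For the motion by $\kappa^\alpha$ without the nonlocal term, ancient ovals were constructed for $1/2<\alpha<1$ and classified for $2/3<\alpha<1$ in \cite{BCN}; see \cite{Ch,I} for $\alpha=1/3$ and \cite{CS} for $\alpha<1/3$.
For Gage's flow of immersed curves, Cernomazov \cite{Ce} constructed shrinking solutions, and Miura \cite{M} showed that global solutions converge to possibly multiply covered circles.
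The proofs in \cite{DHS,BLT} use the differential Harnack inequality, and \cite{BLT} also uses the comparison principle.
They do not carry over directly to \eqref{flow}, where the forcing term depends on time and on the solution.

Our main tool is a translation invariant Lyapunov functional for \emph{pairs} of solutions.
If each solution runs on its own clock $d\tau=L^{-1-\alpha}dt$, then the mixed area of the two enclosed bodies is non-increasing.
For bodies of area one, the mixed area is the hyperbolic cosine of a distance between translation classes (see Debin and Fillastre \cite{DF}), so the flow is non-expanding for this distance.
It then suffices to show that two ancient solutions approach each other as $t\to-\infty$.
A Lyapunov functional whose dissipation vanishes only for homotheties, which the area constraint then excludes, was used by Kagaya \cite{K} for a single arc with contact angles.
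The clock $L^{-2}dt$ appears in the short time existence theory of \cite{GMSW,K}.

The remaining sections are arranged in the following way.
Section \ref{sec:pre} contains the Lyapunov functional and two-sided estimates for the decay of the length.
In Section \ref{sec:ex}, we derive interior estimates and prove Theorem \ref{thm:main1}.
In Section \ref{sec:uni}, we analyze ancient solutions near $t=-\infty$ and prove Theorem \ref{thm:main2} and Corollary \ref{cor:thin}.

\section{Preliminaries}\label{sec:pre}

By scaling, we assume from now on that every solution encloses area one.
The positive constants $c$ and $C$ depend only on $\alpha$ unless we indicate otherwise.
Integrals without a specified domain are taken over $\theta\in\mathbb{R}/2\pi\mathbb{Z}$.

\subsection{Mixed area}

By a \emph{body} we mean a convex body $K$ of area one whose boundary is smooth and has positive curvature.
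Let $z(\theta):=(\cos\theta,\sin\theta)$, and let $u(\theta):=\max_{x\in K}\langle x,z(\theta)\rangle$ be the support function.
Then $r:=u_{\theta\theta}+u=1/\kappa$, $ds=r\,d\theta$ and $L=\int r=\int u$.
We put
\[
Q(\varphi,\psi):=\int(\varphi_\theta\psi_\theta-\varphi\psi),\qquad Q(\varphi):=Q(\varphi,\varphi).
\]
The mixed area of two bodies is
\[
V(K_1,K_2):=\frac12\int u_1r_2=\frac12\int u_2r_1=-\frac12Q(u_1,u_2).
\]
We use the following classical facts \cite{S}.
The mixed area extends to all compact convex sets, it is monotone under inclusion and translation invariant in each argument, and $V(K,K)$ is the area of $K$.
For axis-parallel rectangles with sides $d_i\times w_i$, it equals $(d_1w_2+d_2w_1)/2$.
By Minkowski's inequality, two bodies satisfy $V(K_1,K_2)\ge1$, with equality only if they are translates of each other.

Denote the width in the direction $z(\theta)$ by $w_\theta:=u(\theta)+u(\theta+\pi)$.
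Since $w_\theta\le L/2$ and $w_\theta w_{\theta+\pi/2}\ge1$, we have
\begin{equation}\label{width1}
2/L\le w_\theta\le L/2\quad\text{for all }\theta.
\end{equation}
The diameter $d$ is at least $L/\pi$, and the width perpendicular to a diameter is at most $2/d$.
Hence
\begin{equation}\label{width2}
w_{\pi/2}\le2\pi/L\quad\text{if a diameter of $K$ is horizontal.}
\end{equation}

Three elementary lemmas will be used repeatedly.
The first one bounds the deficit in Minkowski's inequality.

\begin{lem}\label{lem:deficit}
Let $K_1,K_2$ be bodies with $L_i\le R$, and let $p_i=c_ir_i$ with constants $c_i\in[R^{-1},R]$.
Then
\[
(V(K_1,K_2)-1)^2\le C(R)\int\frac{(p_1-p_2)^2}{p_1+p_2}.
\]
\end{lem}

\begin{proof}
We may assume that both bodies contain the origin, so that $0\le u_i\le R$.
Since $\int u_ir_i=2$,
\[
2(c_1+c_2)(V(K_1,K_2)-1)=\int(u_2-u_1)(p_1-p_2)\le R\int|p_1-p_2|.
\]
The claim follows from the Cauchy--Schwarz inequality and $\int(p_1+p_2)\le2R^2$.
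\end{proof}

\begin{lem}\label{lem:coercive}
Let $K$ be a body with $L\le R$.
If a smooth function $\varphi$ satisfies $Q(\varphi,u)=0$, $Q(\varphi)\le R$ and $\varphi\le R$, then $\|\varphi\|_{H^1}\le C(R)$.
\end{lem}

\begin{proof}
Write $\varphi=\varphi_0+\varphi_1+\varphi_*$, where the three terms consist of the Fourier modes $k=0$, $|k|=1$ and $|k|\ge2$, and decompose $u$ in the same way.
On the modes $|k|\ge2$, the form $Q$ is equivalent to the square of the $H^1$ norm.
From $Q(u)=-2$ and $Q(\varphi,u)=0$ we get
\[
Q(u_*)=\frac{L^2}{2\pi}-2,\qquad L\varphi_0=Q(\varphi_*,u_*).
\]
Hence $2\pi\varphi_0^2\le(1-4\pi L^{-2})Q(\varphi_*)$, and
\[
Q(\varphi)=Q(\varphi_*)-2\pi\varphi_0^2\ge4\pi L^{-2}Q(\varphi_*).
\]
This bounds $\varphi_0+\varphi_*$ in $H^1$, and therefore in $L^\infty$.
Finally, $\|\varphi_1\|_{L^\infty}=\max\varphi_1\le R+\|\varphi_0+\varphi_*\|_{L^\infty}$.
\end{proof}

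The third lemma is an $H^1$ version of an argument in \cite[Section 3.1]{K}, where a Lipschitz bound and a bound on the length keep the curvature away from zero.

\begin{lem}\label{lem:positive}
Let $q>2$.
If $g>0$, $\|g\|_{H^1}\le R$ and $\int g^{-q}\le R$, then $g\ge c(R,q)>0$.
\end{lem}

\begin{proof}
Suppose that $\varepsilon:=\min g=g(\theta_0)\le1$.
For $|\theta-\theta_0|\le\varepsilon^2$ we have $g(\theta)\le\varepsilon+R|\theta-\theta_0|^{1/2}\le(1+R)\varepsilon$.
Thus $R\ge2(1+R)^{-q}\varepsilon^{2-q}$.
\end{proof}

\subsection{Lyapunov functional}

In terms of the support function, \eqref{flow} reads $u_t=\lambda-r^{-\alpha}$.
We rewrite this equation with a new time variable.

\begin{defi}
For a solution of \eqref{flow}, let $\tau$ be a primitive of $L(t)^{-1-\alpha}$, and set
\[
\rho:=\frac rL,\qquad H:=\int\rho^{1-\alpha},\qquad f:=H-\rho^{-\alpha}.
\]
Furthermore, set $E:=H/(1-\alpha)$ if $\alpha\neq1$, and $E:=\int\log\rho$ if $\alpha=1$.
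\end{defi}

We write $K(\tau)$, $L(\tau)$ and so on when $\tau$ is used as the variable.
Since $\lambda=L^{-\alpha}H$, we have
\begin{equation}\label{eq-tau}
u_\tau=Lf,\qquad\lambda\,dt=LH\,d\tau,\qquad\int\rho=1,\qquad\int f\rho=0.
\end{equation}
The following identity is the basis of the paper.

\begin{lem}\label{lem:lyapunov}
Let two solutions be parametrized by their own variables $\tau$, with any choice of the additive constants.
Then
\begin{equation}\label{lyapunov}
\frac{d}{d\tau}V(K_1(\tau),K_2(\tau))=-\frac{L_1L_2}{2}\int(\rho_1^{-\alpha}-\rho_2^{-\alpha})(\rho_2-\rho_1)\le0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq-tau},
\[
\int(u_1)_\tau\,r_2=L_1L_2\Bigl(H_1-\int\rho_1^{-\alpha}\rho_2\Bigr)=L_1L_2\int\rho_1^{-\alpha}(\rho_1-\rho_2).
\]
We add the same identity with the indices exchanged and divide by two.
\end{proof}

To estimate the integrand in \eqref{lyapunov}, we will use
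\begin{equation}\label{elementary}
(\xi^{-\alpha}-\eta^{-\alpha})(\eta-\xi)\ge\min\{\alpha,1\}\,\xi^{-\alpha}\frac{(\xi-\eta)^2}{\xi+\eta}\quad\text{for }\xi,\eta>0.
\end{equation}
For $\xi\le\eta$, this follows from $1-x^\alpha\ge\min\{\alpha,1\}(1-x)$ on $[0,1]$.
For $\xi>\eta$, we exchange the variables and use $\eta^{-\alpha}>\xi^{-\alpha}$.

Lemma \ref{lem:lyapunov} also gives information on a single solution.
The quantity $E$ in the next lemma is a version of the entropies in \cite{GH,A}.

\begin{lem}\label{lem:single}
Every solution has the following properties.
\begin{itemize}
\item[(i)] $L_\tau\le0$, with equality only at times when the curve is a circle.
\item[(ii)] $L^2Q(f)$ is non-negative and non-increasing.
\item[(iii)] $E_\tau=Q(f)$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), we take the stationary disc as $K_2$ in \eqref{lyapunov}, so that $V=L/(2\sqrt\pi)$.

For (ii), we observe that
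\[
Q\bigl(u(\cdot,\tau+\varepsilon)-u(\cdot,\tau)\bigr)=4\bigl(V(K(\tau+\varepsilon),K(\tau))-1\bigr)
\]
is non-negative and non-increasing in $\tau$.
We divide by $\varepsilon^2$ and let $\varepsilon\to0$.

For (iii), we use $\rho_\tau=f_{\theta\theta}+f-\rho L_\tau/L$ and \eqref{eq-tau} to obtain
\[
E_\tau=\int\rho^{-\alpha}\rho_\tau=-\int f\rho_\tau=-\int f(f_{\theta\theta}+f)=Q(f).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:unbounded}
A noncircular ancient solution satisfies $L(t)\to\infty$ as $t\to-\infty$.
\end{lem}

\begin{proof}
Otherwise $L$ is bounded by Lemma \ref{lem:single}(i), and $\tau$ ranges over all of $\mathbb{R}$.
Let $V(\tau)$ be the mixed area of $K(\tau)$ and the stationary disc.
We combine \eqref{lyapunov}, \eqref{elementary} with $\xi=1/(2\pi)$, and Lemma \ref{lem:deficit} with $p_i=\rho_i$.
This gives $V_\tau\le-c(V-1)^2$, where $c>0$ depends on $\sup L$.
If $V(\tau_0)>1$, then the positive function $(V-1)^{-1}$ has derivative at least $c$ on $(-\infty,\tau_0]$, which is impossible.
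Hence $V\equiv1$.
Every $\gamma(t)$ is therefore a circle, and the normal velocity vanishes, a contradiction.
\end{proof}

\subsection{Decay of the length}

For $\alpha\ge1$, we use Gage's inequality \cite{G1}, which states that $\int_\gamma\kappa^2\,ds\ge\pi L/A$ for every smooth closed convex curve.

\begin{lem}\label{lem:gage}
If $\alpha\ge1$, then $dL/dt\le-cL^\alpha$ whenever $L\ge4$.
\end{lem}

\begin{proof}
In the variable $\theta$, Gage's inequality reads $\int\kappa\ge\pi L$.
Hence the inequalities of Chebyshev and Jensen give $\int\kappa^\alpha\ge\frac L2\int\kappa^{\alpha-1}$ and $\int\kappa^\alpha\ge2\pi(L/2)^\alpha$.
Therefore
\[
-\frac{dL}{dt}=\int\kappa^\alpha-\frac{2\pi}{L}\int\kappa^{\alpha-1}\ge2\pi\Bigl(1-\frac{4\pi}{L^2}\Bigr)\Bigl(\frac L2\Bigr)^\alpha.\qedhere
\]
\end{proof}

In the rest of this section, let $0<\alpha\le1$.
For $a\ge2$, we put
\[
\omega_a(\theta):=a^2|\cos\theta|+|\sin\theta|\ge1,\qquad h(a):=\Bigl(\int\omega_a^{1-1/\alpha}\Bigr)^\alpha.
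\]
The function $h$ is non-increasing.
Since $\omega_a(\pi/2-\theta)\asymp1+a^2\theta$ for $0\le\theta\le\pi/2$, we have
\begin{equation}\label{h}
h(a)\asymp
\begin{cases}
a^{-2\alpha} & \text{if }\alpha<1/2,\\
a^{-1}(\log a)^{1/2} & \text{if }\alpha=1/2,\\
a^{2\alpha-2} & \text{if }\alpha>1/2.
\end{cases}
\end{equation}
Every body satisfies
\begin{equation}\label{H-bound}
H\le C_0h(L),\qquad C_0:=4\pi+1.
\end{equation}
Indeed, after a rotation we may use \eqref{width2}, and then $\int\rho\,\omega_L=2Lw_{\pi/2}+2w_0/L\le C_0$.
H\"older's inequality gives $H\le(\int\rho\,\omega_L)^{1-\alpha}h(L)$.

We can now determine how long it takes for the length to drop by a fixed factor.

\begin{lem}\label{lem:window}
Let $0<\alpha\le1$.
There is $a_0=a_0(\alpha)\ge4$ with the following property.
If a solution satisfies $L(t_1)=16a$ and $L(t_2)=a\ge a_0$, then
\[
\int_{t_1}^{t_2}\lambda\,dt\asymp\frac1a,\qquad
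\tau(t_2)-\tau(t_1)\asymp\frac{1}{a^2h(a)},\qquad
t_2-t_1\asymp\frac{a^{\alpha-1}}{h(a)},
\]
with constants depending only on $\alpha$.
\end{lem}

\begin{proof}
Write $\tau_i:=\tau(t_i)$.
By \eqref{width1} and \eqref{width2}, we may assume after a rigid motion that
\begin{equation}\label{box}
K(t_1)\subset\{(x,y):|x|\le4a,\ |y|\le1/(2a)\}.
\end{equation}
We have $w_{\pi/2}(t_1)\le1/a$, $w_{\pi/2}(t_2)\ge2/a$ and $\partial_tw_{\pi/2}\le2\lambda$.
Together with \eqref{eq-tau} and \eqref{H-bound}, this yields
\[
\frac1{2a}\le\int_{t_1}^{t_2}\lambda\,dt=\int_{\tau_1}^{\tau_2}LH\,d\tau\le16C_0\,a\,h(a)(\tau_2-\tau_1).
\]
Moreover, $t_2-t_1\asymp a^{1+\alpha}(\tau_2-\tau_1)$.
All claims therefore follow from
\begin{equation}\label{window-up}
\tau_2-\tau_1\le\frac{C}{a^2h(a)}.
\end{equation}
For $\alpha=1$, Lemma \ref{lem:gage} gives $t_2-t_1\le C$, which implies \eqref{window-up}.

Let $\alpha<1$.
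By \eqref{h}, we can choose $\varepsilon>0$ and then $a_0$ so that $b:=\varepsilon a$ satisfies $b\ge2$ and $h(b)\ge(C_0+1)h(a)$ for all $a\ge a_0$.
The $\pi$-periodic function $\sigma:=(h(b)\,\omega_b)^{-1/\alpha}$ satisfies
\[
\int\sigma\le\int\sigma\omega_b=1,\qquad\int\sigma|\cos\theta|\le b^{-2},\qquad\int\sigma^{1-\alpha}=h(b).
\]
Consider
\[
\Phi(\tau):=\int u\sigma+\frac12\Bigl(1-\int\sigma\Bigr)w_{\pi/2}.
\]
This is the integral of $u$ against a probability measure that is invariant under $\theta\mapsto\theta+\pi$.
It is thus an average of half-widths, and $\Phi>0$.
By \eqref{box}, $\Phi(\tau_1)\le4ab^{-2}+1/(2a)\le C/a$.
Using \eqref{eq-tau}, the concavity of $x\mapsto x^{1-\alpha}$ and \eqref{H-bound}, we obtain on $[\tau_1,\tau_2]$
\[
\Phi_\tau\le L\int\rho^{-\alpha}(\rho-\sigma)\le\frac{L}{1-\alpha}\bigl(H-h(b)\bigr)\le-a\,h(a).
\]
Since $\Phi(\tau_2)>0$, this proves \eqref{window-up}.
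\end{proof}

For later use, we record that \eqref{h} gives
\begin{equation}\label{duration}
\frac{a^{\alpha-1}}{h(a)}\asymp
\begin{cases}
a^{3\alpha-1} & \text{if }\alpha<1/2,\\
(a/\log a)^{1/2} & \text{if }\alpha=1/2,\\
a^{1-\alpha} & \text{if }1/2<\alpha\le1.
\end{cases}
\end{equation}

\section{Existence of ancient solutions}\label{sec:ex}

As in \cite{YW}, we obtain ancient solutions as limits of flows starting from thin curves.
This requires estimates that do not depend on the initial curvature.
We include the known case $\alpha=1$ for completeness.

\begin{lem}\label{lem:interior}
Let $0<\alpha\le1$, and let a solution on $[0,\infty)$ satisfy $L(0)\le R$.
Then $\kappa$, $1/\kappa$ and all derivatives of $\kappa(\theta,t)$ are bounded for $3\le t\le4$ by constants depending only on $\alpha$, $R$ and the order of the derivative.
\end{lem}

\begin{proof}
In this proof, constants may depend on $R$.
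We have $2\sqrt\pi\le L\le R$, so $d\tau/dt\asymp1$.
H\"older's inequality gives $H\le(2\pi)^\alpha$.

First, we bound $\kappa$ from above.
If $\alpha<1$, then $0\le E\le C$.
If $\alpha=1$, then $E\le0$ by Jensen's inequality, and $(\log L)_\tau=4\pi^2-\int\rho^{-1}$ shows that $E\ge-\int\rho^{-1}\ge-C$ at some time in $[0,1/2]$.
In both cases, Lemma \ref{lem:single}(ii) and (iii) give $\int_{1/2}^1Q(f)\,dt\le C$, and then $Q(f)\le C$ for $t\ge1$.
Since $f\le H$ and $Q(f,u)=-\int fr=0$, Lemma \ref{lem:coercive} applies to $f$.
As $\kappa^\alpha=L^{-\alpha}(H-f)$, we get
\begin{equation}\label{H1}
\|\kappa^\alpha(\cdot,t)\|_{H^1}\le C\quad\text{and}\quad\kappa\le C\quad\text{for }t\ge1.
\end{equation}

Next, we bound $\kappa$ from below when $\alpha<1$.
Let $Y:=\int r^2$.
From $r_t=\lambda-r^{-\alpha}-(r^{-\alpha})_{\theta\theta}$ and $\lambda L=\int r^{1-\alpha}$, we obtain
\[
\frac{dY}{dt}=-2\alpha\int r^{-1-\alpha}r_\theta^2.
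\]
Suppose that $Y\ge R^2$.
Then $M:=\max r\ge Y/R\ge R$, while $\min r\le R/(2\pi)<M/2$.
Hence there is an interval on which $r$ passes from $M$ to $M/2$ and stays between these values.
Its length is at most $2R/M$, because $\int r\le R$.
The Cauchy--Schwarz inequality on this interval gives $dY/dt\le-cM^{2-\alpha}\le-cY^{2-\alpha}$.
Since $2-\alpha>1$, we conclude that $Y\le C$ for $t\ge1$.
Now \eqref{H1} and Lemma \ref{lem:positive}, with $g=\kappa^\alpha$ and $q=2/\alpha$, give $\kappa\ge c$ for $t\ge1$.

When $\alpha=1$, we use the coordinate $\xi=s/L\in\mathbb{R}/\mathbb{Z}$, where $s$ is measured from a point that moves in the normal direction.
Then
\[
\kappa_t=L^{-2}\kappa_{\xi\xi}+\frac1L\Bigl(\xi\frac{dL}{dt}-\int_0^{\xi L}\kappa(\lambda-\kappa)\,ds\Bigr)\kappa_\xi+\kappa(\kappa-\lambda)\,\kappa.
\]
By \eqref{H1}, this is a uniformly parabolic linear equation with bounded coefficients for $t\ge1$.
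The parabolic Harnack inequality \cite{Li} gives $\min\kappa(\cdot,t)\ge c\max\kappa(\cdot,t-1/2)\ge2\pi c/R$ for $t\ge2$.

Finally, $F(\theta,t):=\kappa^\alpha$ satisfies
\[
F_t=\alpha F^{1+1/\alpha}(F_{\theta\theta}+F-\lambda),\qquad\lambda=\int F^{1-1/\alpha}\Big/\int F^{-1/\alpha},
\]
and $c\le F\le C$ for $t\ge2$.
The Krylov--Safonov estimate bounds a H\"older norm of $F$, and hence of $\lambda$.
Repeated use of the interior Schauder estimates \cite{Li} bounds all derivatives.
\end{proof}

\begin{lem}\label{lem:limit}
Let $\alpha$ and $\gamma_j$ be as in Corollary \ref{cor:thin}, and assume that each $\gamma_j(0)$ encloses the origin.
Then $T_j\to\infty$, and a subsequence converges, smoothly on compact time intervals, to a noncircular ancient solution with $L(0)=L_*$.
\end{lem}

\begin{proof}
For $1/3\le\alpha\le1$, the quantity \eqref{duration} is bounded below by a positive constant.
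By Lemma \ref{lem:window}, the length needs time at least $c$ to drop from $16a$ to $a$ whenever $a\ge a_0$.
Hence
\[
L_j(t)\le16^{1+|t|/c}\max\{a_0,L_*\}\quad\text{for }t\ge-T_j,
\]
and in particular $T_j\to\infty$.
We apply Lemma \ref{lem:interior} to time translates of $\gamma_j$ and use $|u_j(\cdot,0)|\le L_*$.
On each compact time interval, the support functions are then bounded in every $C^k$ norm and the curvatures are bounded above and below, uniformly for large $j$.
The Arzel\`a--Ascoli theorem gives a limit solution on $\mathbb{R}$ with area one and $L(0)=L_*$.
It is noncircular because $L_*>2\sqrt\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $1/3\le\alpha\le1$.
We start the flow from ellipses of area one whose lengths tend to infinity.
Each of these flows converges to a circle, so after a time translation it has length $4$ at $t=0$.
After translations in space, Lemma \ref{lem:limit} provides a noncircular ancient solution.

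Conversely, consider a noncircular ancient solution.
By Lemma \ref{lem:unbounded}, $L(t)\to\infty$ as $t\to-\infty$.
If $\alpha>1$, then Lemma \ref{lem:gage} shows that the positive function $L^{1-\alpha}$ has derivative at least $c$ for all sufficiently negative $t$, which is impossible.
If $\alpha<1/3$, then the times $t_j$ with $L(t_j)=16^ja_0$ tend to $-\infty$.
On the other hand, Lemma \ref{lem:window} and \eqref{duration} give
\[
\sum_{j\ge0}(t_j-t_{j+1})\le C\sum_{j\ge0}16^{(3\alpha-1)j}<\infty.
\]
This is again a contradiction.
\end{proof}

\section{Uniqueness of ancient solutions}\label{sec:uni}

Throughout this section, $1/3\le\alpha\le1$.
We begin by showing that a noncircular ancient solution is thin in a direction which does not depend on time.

\begin{lem}\label{lem:axis}
For a noncircular ancient solution, the integrals
\[
\Lambda(t):=\int_{-\infty}^t\lambda\,dt',\qquad\tau(t):=\int_{-\infty}^tL^{-1-\alpha}\,dt'
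\]
are finite, and
\begin{equation}\label{scales}
\Lambda\asymp\frac1L,\qquad\tau\asymp\frac1{L^2h(L)}\qquad\text{whenever }L\ge a_0.
\end{equation}
After a fixed rotation, we have
\begin{equation}\label{slab}
w_{\pi/2}(t)\le2\Lambda(t)\quad\text{for all }t\in\mathbb{R}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:unbounded}, we may apply Lemma \ref{lem:window} with $a=16^jL(t)$ for every $j\ge0$.
By \eqref{h}, the resulting series for $\Lambda$ and $\tau$ are comparable to their first terms.
This proves \eqref{scales}.

By \eqref{width2}, there are angles $\theta_j$ with $w_{\theta_j}(-j)\to0$.
Since $\partial_tw_\theta\le2\lambda$, we have $w_{\theta_j}(t)\le w_{\theta_j}(-j)+2\Lambda(t)$ for $t\ge-j$.
Any limit point $\theta_*$ of $\theta_j$ therefore satisfies $w_{\theta_*}(t)\le2\Lambda(t)$ for all $t$.
\end{proof}

We call a noncircular ancient solution \emph{normalized} if \eqref{slab} holds, and we use the variable $\tau\in(0,\infty)$ of Lemma \ref{lem:axis} for it.
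Then $K(t)$ lies in an axis-parallel rectangle with horizontal side $L/2$ and vertical side $2\Lambda$.
In particular, $L\Lambda\ge1$.
For $\alpha\ge1/2$, the body fills this rectangle asymptotically.

\begin{lem}\label{lem:rectangle}
If $1/2\le\alpha\le1$, then a normalized solution satisfies $L\Lambda\to1$ as $t\to-\infty$.
If $\alpha=1$, then $L\Lambda=1+O(1/L)$.
\end{lem}

\begin{proof}
Fix $t$ such that $a:=L(t)$ is large.
Let $[x_-,x_+]$ be the projection of $K(t)$ to the $x$-axis, and let $d:=x_+-x_-$.
Since $2d\le a\le2d+4\Lambda(t)$, we have $d\asymp a$ and
\begin{equation}\label{dL}
L(t)\Lambda(t)=2d\Lambda(t)+O(a^{-2}).
\end{equation}
Let $\delta\in(0,1/4)$ satisfy $\Lambda(t)\le\delta d/2$, and put $J:=[x_-+\delta d,x_+-\delta d]$.

For $t'\le t$, the inequality $u_t\le\lambda$ gives $u(\cdot,t')\ge u(\cdot,t)-\Lambda(t)$.
The projection of $K(t')$ thus contains the $(\delta d/2)$-neighborhood of $J$.
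Let $\Gamma(t')$ be the part of $\gamma(t')$ in $J\times\mathbb{R}$.
It consists of a concave graph and a convex graph.
By \eqref{slab}, their slopes are at most $4\Lambda(t')/(\delta d)$ in absolute value, and their total length lies between $2|J|$ and $Ca$.
Hence $\int_{\Gamma(t')}\kappa\,ds\le C\Lambda(t')/(\delta a)$.
By H\"older's inequality, the area $B(t')$ of $K(t')\cap(J\times\mathbb{R})$ satisfies
\[
\frac{dB}{dt'}=\int_{\Gamma(t')}(\lambda-\kappa^\alpha)\,ds\ge2|J|\lambda(t')-Ca^{1-\alpha}\Bigl(\frac{\Lambda(t')}{\delta a}\Bigr)^\alpha.
\]
Since $0\le B\le1$, we obtain for every $t_0<t$
\begin{equation}\label{fill}
2(1-2\delta)d\bigl(\Lambda(t)-\Lambda(t_0)\bigr)\le1+C\delta^{-\alpha}a^{1-2\alpha}\int_{t_0}^t\Lambda^\alpha\,dt'.
\end{equation}

Now fix $\delta$ and $k\in\mathbb{N}$, and choose $t_0$ with $L(t_0)=16^ka$.
By \eqref{scales}, $d\Lambda(t_0)\le C16^{-k}$ and $\Lambda\le C/a$ on $[t_0,t]$.
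By Lemma \ref{lem:window} and \eqref{duration}, $t-t_0\le C(k)a^{\alpha-1}/h(a)$.
The last term in \eqref{fill} is therefore at most $C(k,\delta)a^{-2\alpha}/h(a)$.
Since $\alpha\ge1/2$, \eqref{h} shows that this tends to zero as $a\to\infty$.
Hence
\[
\limsup_{t\to-\infty}L\Lambda\le(1-2\delta)^{-1}+C16^{-k}.
\]
Letting $\delta\to0$ and $k\to\infty$ proves the first claim.

If $\alpha=1$, then $\lambda=2\pi/L\asymp\Lambda$, so $\int_{-\infty}^t\Lambda\,dt'\le C\Lambda(t)\le C/a$.
The choice $\delta=1/a$ is admissible for large $a$.
Letting $t_0\to-\infty$ in \eqref{fill} gives $2d\Lambda(t)\le1+C/a$, and the second claim follows from \eqref{dL}.
\end{proof}

We now show that the Lyapunov functional of two normalized solutions takes its least possible value.
The argument depends on whether $\alpha\ge1/2$.

\begin{lem}\label{lem:large}
If $1/2\le\alpha\le1$, then any two normalized solutions satisfy $V(K_1(\tau),K_2(\tau))=1$ for all $\tau>0$.
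\end{lem}

\begin{proof}
For large $a$, let $\tau_i(a)$ be the value of $\tau$ at which $L_i=a$.
Then $\tau_i(a)\to0$ as $a\to\infty$.
Lemma \ref{lem:lyapunov} and a comparison with the enclosing rectangles give
\begin{align*}
1\le V\bigl(K_1(\tau+\tau_1(a)),K_2(\tau+\tau_2(a))\bigr)&\le V\bigl(K_1(\tau_1(a)),K_2(\tau_2(a))\bigr)\\
&\le\frac a2\bigl(\Lambda_1(\tau_1(a))+\Lambda_2(\tau_2(a))\bigr).
\end{align*}
We let $a\to\infty$ with $\tau>0$ fixed and apply Lemma \ref{lem:rectangle}.
\end{proof}

For $\alpha<1/2$, the last term in \eqref{fill} is no longer small.
In this case we do not identify the backward shape.
Instead, we show that the Lyapunov functional decreases at a definite rate with respect to $\log\tau$.

\begin{lem}\label{lem:small}
If $1/3\le\alpha<1/2$, then any two normalized solutions satisfy $V(K_1(\tau),K_2(\tau))=1$ for all $\tau>0$.
\end{lem}

\begin{proof}
Fix a small $\tau>0$ and put $\ell:=\tau^{-1/(2-2\alpha)}\ge1$.
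By \eqref{h} and \eqref{scales}, $L_i\asymp\ell$ on $[\tau/2,\tau]$.
By \eqref{H-bound}, $H_1(\tau)\le C\ell^{-2\alpha}$.
Since $E_1\ge0$, Lemma \ref{lem:single}(iii) gives $\int_{\tau/2}^\tau Q(f_1)\,d\tau'\le C\ell^{-2\alpha}$.
Lemma \ref{lem:single}(ii) then yields
\begin{equation}\label{Q-bound}
Q(f_1(\cdot,\tau))\le C\tau^{-1}\ell^{-2\alpha}=C\ell^{2-4\alpha}.
\end{equation}
In the following computations, all quantities are evaluated at this $\tau$.

First, we normalize the bodies by the matrix $P:=\operatorname{diag}(\ell^{-1},\ell)$.
By \eqref{scales} and \eqref{slab}, $PK_1$ and $PK_2$ are bodies whose boundaries have length at most $C$.
Write
\[
Pz(\theta)=\ell m(\theta)\,z(\vartheta(\theta)),\qquad m(\theta):=(\sin^2\theta+\ell^{-4}\cos^2\theta)^{1/2},
\]
so that $0<m\le1$ and $|m_\theta|\le1$.
For a function $\varphi$ on the circle, let $\tilde\varphi(\theta):=\ell m(\theta)\varphi(\vartheta(\theta))$.
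This operation composes the $1$-homogeneous extension of $\varphi$ with $P$, so $\tilde u_i$ is the support function of $PK_i$.
Since $\det P=1$,
\[
d\vartheta=(\ell m)^{-2}d\theta,\qquad\tilde\varphi_{\theta\theta}+\tilde\varphi=(\ell m)^{-3}(\varphi''+\varphi)(\vartheta),
\]
and consequently $Q(\tilde\varphi,\tilde\psi)=Q(\varphi,\psi)$.
In particular, $V(PK_1,PK_2)=V(K_1,K_2)=:V$.
Put
\[
p_i:=\frac{\ell}{L_i}\bigl((\tilde u_i)_{\theta\theta}+\tilde u_i\bigr),\qquad g:=m^{1-3\alpha}p_1^{-\alpha}.
\]
Then $\rho_i(\vartheta)=\ell^2m^3p_i$ and $\int p_i\le C$.

Next, we bound $g$ from below.
The function
\[
\varphi:=\ell^{2\alpha-1}\tilde f_1=\ell^{2\alpha}H_1m-g
\]
satisfies $\varphi\le C$ and $Q(\varphi,\tilde u_1)=0$.
By \eqref{Q-bound}, it also satisfies $Q(\varphi)\le C$.
Lemma \ref{lem:coercive}, applied to $PK_1$, bounds $\varphi$ in $H^1$.
Hence $\|g\|_{H^1}\le C$.
Since $\alpha\ge1/3$,
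\[
\int g^{-1/\alpha}=\int m^{3-1/\alpha}p_1\le\int p_1\le C.
\]
Since $1/\alpha>2$, Lemma \ref{lem:positive} gives $g\ge c$.

Finally, we change variables in \eqref{lyapunov}, use \eqref{elementary}, and apply Lemma \ref{lem:deficit} to $PK_1$ and $PK_2$.
We obtain
\begin{align*}
-\frac{dV}{d\tau}&=\frac{L_1L_2}{2}\,\ell^{-2\alpha}\int m^{1-3\alpha}(p_1^{-\alpha}-p_2^{-\alpha})(p_2-p_1)\\
&\ge c\,\ell^{2-2\alpha}\int g\,\frac{(p_1-p_2)^2}{p_1+p_2}\ge\frac c\tau(V-1)^2
\end{align*}
for all small $\tau$, with $c$ independent of $\tau$.
If $V>1$ somewhere, then by monotonicity $V>1$ on $(0,\tau_0]$ for some small $\tau_0$.
Integration gives
\[
0<\frac1{V(\tau)-1}\le\frac1{V(\tau_0)-1}-c\log\frac{\tau_0}{\tau},
\]
which fails as $\tau\to0$.
\end{proof}

We are now in a position to prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By scaling and Lemma \ref{lem:axis}, we may assume that the two solutions enclose area one and are normalized.
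By Lemmas \ref{lem:large} and \ref{lem:small} and the equality case of Minkowski's inequality, $K_1(\tau)=K_2(\tau)+v(\tau)$ for some $v(\tau)\in\mathbb{R}^2$.
Then $r_1=r_2$, so $(u_1)_\tau=(u_2)_\tau$ by \eqref{eq-tau}, and $v$ is constant.
Since $dt/d\tau=L^{1+\alpha}$ is the same for both solutions, their original time variables differ by a constant.
This proves the uniqueness.

Let $S$ be the reflection in a coordinate axis.
If $K(t)$ is normalized, then so is $SK(t)$, with the same function $\tau(t)$.
Hence $SK(t)=K(t)+v$ for a fixed vector $v$.
Applying $S$ once more gives $Sv=-v$.
Thus $x\mapsto Sx-v$ is the reflection in a line parallel to that axis, and it preserves every $K(t)$.

For $\alpha<1$, we sum the time estimate of Lemma \ref{lem:window} over the values $a=16^ja_0$ below $L(t)$.
By \eqref{duration}, as $t\to-\infty$ we get $|t|\asymp\log L$ if $\alpha=1/3$, and $|t|\asymp L^{\alpha-1}/h(L)$ if $1/3<\alpha<1$.
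These relations are equivalent to the stated rates.
For $\alpha=1$, Lemma \ref{lem:rectangle} gives
\[
\frac{d}{dt}\log\Lambda=\frac{2\pi}{L\Lambda}=2\pi+O(\lambda).
\]
Since $\lambda$ is integrable near $-\infty$, the function $e^{-2\pi t}\Lambda(t)$ has a positive limit as $t\to-\infty$.
So does $e^{2\pi t}L(t)$, because $L\Lambda\to1$.
Scaling gives the statement for a general area $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thin}]
By Lemmas \ref{lem:single}(i) and \ref{lem:unbounded} and the convergence to a circle, the length of a noncircular ancient solution takes the value $L_*$ exactly once.
Theorems \ref{thm:main1} and \ref{thm:main2} therefore give a noncircular ancient solution $\gamma_*$ with area one and $L(0)=L_*$, which is unique up to rigid motions.
By Lemma \ref{lem:limit}, $T_j\to\infty$, and every subsequence of $\gamma_j$ has a further subsequence that converges to $\gamma_*$ after rigid motions.
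Since smooth convergence on compact time intervals is metrizable, the whole sequence converges to $\gamma_*$ after suitable rigid motions.
\end{proof}

\end{document}
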